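\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\tL}{\widetilde{\mathfrak{L}}}
\newcommand{\tR}{\widetilde{\mathfrak{R}}}
\newcommand{\dgL}{\widetilde{dg\mathfrak{L}}}
\newcommand{\dgR}{\widetilde{dg\mathfrak{R}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Flat}{\mathrm{Flat}}
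\newcommand{\AdMon}{\mathbf{AdMon}}
\newcommand{\AdEpi}{\mathbf{AdEpi}}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Flat model structures without exact filtered colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly constructed the flat model structure on chain complexes in a locally presentable closed symmetric monoidal exact category with enough flat objects and exact filtered colimits. We assume only that $\kappa$-filtered colimits are exact for some $\kappa$. We show that the model structure exists if there are enough flat objects and admissible monomorphisms with flat cokernel are closed under filtered colimits. These conditions are also necessary if $\kappa<\aleph_\omega$ or if $0^\sharp$ does not exist, but not if $\kappa$ is strongly compact. Over $\Q$ we also determine exactly when chain complexes and quasi-isomorphisms underlie a homotopical algebra context. As examples we consider derived complete modules.
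\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\E$ be a locally presentable exact category with a closed symmetric monoidal structure. The \emph{flat model structure} on $\Ch(\E)$ or $\Ch_{\ge0}(\E)$, if it exists, has the quasi-isomorphisms as weak equivalences, and the degree-wise admissible monomorphisms with $dg$-flat cokernel as cofibrations. Gillespie introduced it for modules and for sheaves \cite{G04,G06}, and it allows one to derive the tensor product without projectives. Kelly \cite[Theorem 1.1]{K} proved that it exists if $\E$ has a generator and enough flat objects, $\lambda$-pure monomorphisms are admissible, and colimits of transfinite sequences are exact. When $\E$ is also enriched over $\Q$, he showed that one obtains a homotopical algebra (HA) context in the sense of To\"en and Vezzosi \cite{TV}.

Exactness of transfinite colimits is equivalent to exactness of all filtered colimits. It tends to fail once completions are involved, for instance for derived $p$-complete modules. Having enough flat objects is necessary, and one would like it to be sufficient. We will see that it is not, and identify what has to be added.

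For a regular cardinal $\kappa$, call $\E$ \emph{$\kappa$-exact} if $\kappa$-filtered colimits of short exact sequences are short exact. Kelly's setting is the case $\kappa=\aleph_0$. Being $\kappa$-exact for \emph{some} $\kappa$ is a mild condition. Every locally $\kappa$-presentable abelian or quasi-abelian category is $\kappa$-exact, and without the condition the quasi-isomorphisms cannot be the weak equivalences of a combinatorial model structure (Proposition \ref{prop:nec}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $\E$ be a locally presentable, $\kappa$-exact, closed symmetric monoidal exact category. Consider the following conditions.
\begin{enumerate}
\item[(a)] The flat model structure exists on $\Ch(\E)$.
\item[(b)] The flat model structure exists on $\Ch_{\ge0}(\E)$.
\item[(c)] $(\Flat,\Flat^\perp)$ is a complete cotorsion pair on $\E$.
\item[(d)] $\E$ has enough flat objects, and the admissible monomorphisms with flat cokernel are closed under filtered colimits in $\Mor(\E)$.
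\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Condition \textup{(d)} implies \textup{(a)} and \textup{(b)}. In this case both model structures are combinatorial and monoidal, and their cofibrant objects are $K$-flat. Each of \textup{(a)} and \textup{(b)} implies \textup{(c)}.
\item If $\kappa<\aleph_\omega$, or if $0^\sharp$ does not exist, then all four conditions are equivalent.
\item If $\kappa$ is strongly compact, then there is an abelian $\E$ as above which satisfies \textup{(a)} and \textup{(c)} but not \textup{(d)}.
\end{enumerate}
\end{thm}

The hypotheses of \cite{K} imply (d). The converse is false, as derived complete modules over a complete rank one valuation ring $V$ show (Example \ref{ex:val}). On the other hand, for derived complete modules over $V[x]$ there is no flat model structure, although that category has enough flat projectives and exact products and coproducts (Example \ref{ex:disc}).

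If one is willing to use fewer cofibrations, then exact coproducts suffice for homotopical algebra. Here we obtain a characterisation with no set-theoretic restriction.

\begin{thm}\label{thm:HA}
Let $\E$ be a locally presentable closed symmetric monoidal exact category, and let $\M$ be $\Ch(\E)$ or $\Ch_{\ge0}(\E)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrant objects are $K$-flat.
\item[(ii)] $\E$ is $\kappa$-exact for some $\kappa$, coproducts in $\E$ are exact, and every object of $\E$ has a $K$-flat resolution in $\M$.
\end{enumerate}
The model structure can then be chosen to be proper and monoidal, and to satisfy the monoid axiom. If $\E$ is enriched over $\Q$, these conditions are also equivalent to the following.
\begin{enumerate}
\item[(iii)] $\M$ is a HA context for some model structure whose weak equivalences are the quasi-isomorphisms.
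\end{enumerate}
\end{thm}

In the setting of Theorem \ref{thm:main}, (d) implies (ii), and the model structure we construct is then Quillen equivalent to the flat one through the identity functor. We leave open whether (d) implies the monoid axiom, or the HA axioms, for the flat model structure itself. For exact filtered colimits this is proved in \cite{K}. Our construction is modelled on that of Cisinski and D\'eglise for Grothendieck categories \cite{CD}; see also \cite{EGO} for $K$-flat model structures in that setting.

The existence statement in Theorem \ref{thm:main} comes from a general result, Theorem \ref{thm:gillespie}. It says that in a locally presentable $\kappa$-exact category, Gillespie's method produces a Hovey triple on complexes from every small complete hereditary cotorsion pair. For Grothendieck categories this is in \cite[Theorem 7.16]{St}, and for the projective cotorsion pair on a locally presentable abelian category it is in \cite{PS}. The corresponding result in \cite[Section 4]{K} assumes that the acyclic cofibrant complexes are deconstructible. Yang and Ding \cite{YD} treat abelian categories by an explicit construction, which can fail when products are not exact \cite{HPSV}. To apply Theorem \ref{thm:gillespie} we deconstruct flat objects as in \cite{PR,K}. Preservation of a class of monomorphisms by directed colimits, as in (d), is already used by Positselski and Rosick\'y \cite{PR} in their study of flat contramodules.

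The necessity of (d) comes from Theorem \ref{thm:closure}, which passes from $\kappa$-filtered colimits to all filtered colimits for an arbitrary cotorsion pair with enough objects on the right. Its proof combines the tree construction and counting argument of \v{S}aroch \cite{Sa} with the product trick behind Shelah's $\aleph_n$-free groups \cite{Sh}. The closest earlier results concern modules \cite{BS,CS}. In particular, Cort\'es-Izurdiaga and \v{S}aroch \cite{CS} prove that $\kappa$-pure-injective modules are pure-injective if $\kappa=\aleph_1$ or if $0^\sharp$ does not exist. They suggest that the same should hold in ZFC for every $\aleph_n$, and we confirm this in Corollary \ref{cor:pureinj}.

\subsection{Layout of the Paper}
Section \ref{sec:conv} fixes conventions. In Section \ref{sec:acc} we study $\kappa$-exact categories and prove the closure theorem. In Section \ref{sec:exact} we pass from cotorsion pairs to model structures. Section \ref{sec:HA} contains the proof of Theorem \ref{thm:HA}, and Section \ref{sec:flat} that of the first two parts of Theorem \ref{thm:main}. Section \ref{sec:ex} gives the examples, the last of which proves the third part.

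\section{Generalities and Conventions}\label{sec:conv}

\subsection{Exact Categories and Complexes}
Our exact categories are always complete and cocomplete, and our reference for them is \cite{Bu}. We often use the \emph{obscure axiom}: if $gf$ is an admissible monomorphism then so is $f$, and dually. We write $E^{(\Lambda)}$ for a copower. An object $G$ is a \emph{generator} if every object receives an admissible epimorphism from a copower of $G$. In that case a map $p$ is an admissible epimorphism whenever $\Hom(G,p)$ is surjective.

Complexes are graded homologically and carry the degree-wise exact structure. Throughout, $\M$ denotes either $\Ch(\E)$ or its full subcategory $\Ch_{\ge0}(\E)$. We write $\bHom$ for the complex of morphisms, $S^n(E)$ for $E$ placed in degree $n$, and $D^n(E)$ for the identity of $E$ placed in degrees $n$ and $n-1$.

A complex $X$ is \emph{acyclic} if every $X_{n+1}\to Z_nX$ is an admissible epimorphism, or equivalently if every $\coker(d_{n+1})\to X_{n-1}$ is an admissible monomorphism. A \emph{quasi-isomorphism} is a map with acyclic cone. We use the following standard facts \cite[\S10]{Bu}, \cite[\S11]{Ke}. Acyclic complexes are closed under retracts and homotopy equivalences. If two terms of a short exact sequence of complexes are acyclic, so is the third. Quasi-isomorphisms satisfy two-out-of-three. An admissible monomorphism (resp.\ epimorphism) of complexes is a quasi-isomorphism exactly when its cokernel (resp.\ kernel) is acyclic. Finally, if $Q\to S^0(E)$ is a quasi-isomorphism then $Z_0Q\to E$ is an admissible epimorphism, as one sees from the cone.

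Let $s_n$ be the inclusion $S^{n-1}(\Z)\to D^n(\Z)$. When $\M=\Ch_{\ge0}(\E)$ we only allow $n\ge0$, and $s_0$ then means $0\to S^0(\Z)$. We denote pushout-products by $\square$, and note that $s_n\square s_m$ is a pushout of $s_{n+m}$. For a set of maps $I$, $I$-inj is the class of maps with the right lifting property against $I$, and $\cof(I)$ is the class of retracts of transfinite compositions of pushouts of maps in $I$.

\subsection{Cotorsion Pairs}
Orthogonals are taken with respect to $\Ext^1$. We write $\AdMon_\fL$ for the admissible monomorphisms with cokernel in $\fL$, and $\AdEpi_\fR$ for the admissible epimorphisms with kernel in $\fR$. We use the following \emph{lifting criterion} \cite[Lemma 5.14]{St}: an admissible monomorphism $i$ lifts against an admissible epimorphism $p$ if $\Ext^1(\coker i,\ker p)=0$.

A cotorsion pair $(\fL,\fR)$, so that $\fL={}^\perp\fR$ and $\fR=\fL^\perp$, has \emph{enough $\fR$-objects} if every object has an admissible monomorphism into an object of $\fR$. It is \emph{complete} if every $X$ admits maps $X\to R$ in $\AdMon_\fL$ and $L\to X$ in $\AdEpi_\fR$ with $R\in\fR$ and $L\in\fL$. A complete pair is \emph{hereditary} if $\fL$ is closed under kernels of admissible epimorphisms, or equivalently if $\fR$ is closed under cokernels of admissible monomorphisms \cite[Lemma 6.17]{St}. We call a pair \emph{small} if $\fL$ contains a generator and $\fR=\mathcal S^\perp$ for a set $\mathcal S$.

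\begin{lem}\label{lem:llp}
Let $(\fL,\fR)$ be a cotorsion pair with enough $\fR$-objects.
\begin{enumerate}
\item $\AdMon_\fL$ is the class of maps with the left lifting property against $\AdEpi_\fR$. Hence it is closed under coproducts, pushouts, transfinite compositions and retracts.
\item If $u:X\to Y$ is a map with $Y\in\fL$, and $\Hom(u,R)$ is surjective for all $R\in\fR$, then $u\in\AdMon_\fL$.
\end{enumerate}
\end{lem}
\begin{proof}
If all $\Hom(u,R)$ are surjective then some admissible monomorphism $X\to R$ factors through $u$, so $u$ is an admissible monomorphism. Now (2) follows from the long exact sequence. If $u$ lifts against $\AdEpi_\fR$ then so does its pushout $0\to\coker u$, whence $\coker u\in{}^\perp\fR$. Together with the lifting criterion this gives (1).
\end{proof}

\begin{lem}[cf.\ {\cite[Proposition 2.7]{SaSt}}]\label{lem:J}
Let $G$ be a generator and $\mathcal S$ a set of objects. There is a set $J$ of admissible monomorphisms, whose codomains are copowers of $G$ and whose cokernels lie in $\mathcal S\cup\{G\}$, such that every map in $\AdMon_{\mathcal S}$ is a pushout of a map in $J$, and $J\text{-}\mathrm{inj}\subseteq\AdEpi_{\mathcal S^\perp}$.
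\end{lem}
\begin{proof}
Let $J$ consist of $0\to G$ and the kernels of those canonical maps $G^{(U)}\to S$, for $S\in\mathcal S$ and $U\subseteq\Hom(G,S)$, which are admissible epimorphisms. Given a short exact sequence $A\to B\to S$, let $U$ be the set of maps $G\to S$ which lift to $B$. Then $G^{(U)}\to S$ is an admissible epimorphism by the obscure axiom, and it lifts to $B$. So $A\to B$ is a pushout of its kernel \cite[Proposition 2.12]{Bu}. A map in $J$-inj is an admissible epimorphism because $0\to G$ is in $J$. Its kernel is injective with respect to $\AdMon_{\mathcal S}$, and so lies in $\mathcal S^\perp$.
\end{proof}

\subsection{Flat Objects}
Let $\E$ be closed symmetric monoidal with unit $k$. An object $F$ is \emph{flat} if $F\otimes-$ is exact. The class $\Flat$ contains $k$ and is closed under tensor products and retracts. There are \emph{enough flat objects} if every object receives an admissible epimorphism from a flat one.

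\begin{lem}\label{lem:flat}
Suppose that $\E$ has enough flat objects, and let $A\to B\to F$ be short exact with $F$ flat. Then the sequence remains exact after tensoring with any object, and $A$ is flat if and only if $B$ is.
\end{lem}
\begin{proof}
Given $X$, choose a short exact sequence $N\to P\to X$ with $P$ flat. Let $Y$ be the pushout of $P\otimes A\to P\otimes B$ along $P\otimes A\to X\otimes A$. Then $X\otimes A\to Y\to P\otimes F$ is short exact, and $Y=\coker(N\otimes A\to P\otimes B)$. The map $N\otimes B\to Y$ induces $s:N\otimes F\to Y$, which has cokernel $X\otimes B$ and lifts the admissible monomorphism $N\otimes F\to P\otimes F$. So the pullback of $Y$ to $N\otimes F$ is $(X\otimes A)\oplus(N\otimes F)$, and it is an admissible subobject of $Y$ with quotient $X\otimes F$. Dividing by $s$ and using \cite[Lemma 3.5]{Bu}, we find that $X\otimes A\to X\otimes B\to X\otimes F$ is short exact. The last claim follows from the $3\times3$ lemma.
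\end{proof}

\section{Accessible Exact Categories}\label{sec:acc}

\subsection{Purity and Smith's Theorem}
In this subsection $\E$ is locally presentable and $\kappa$-exact. Fix a regular $\lambda\ge\kappa$ such that $\E$ is locally $\lambda$-presentable. In a locally $\lambda$-presentable category the $\lambda$-pure monomorphisms are the $\lambda$-directed colimits of split monomorphisms \cite[Proposition 2.30]{AR}.

\begin{lem}\label{lem:acc}
\begin{enumerate}
\item A $\lambda$-directed colimit of split monomorphisms in $\E$ is an admissible monomorphism.
\item $\E$ has a generator.
\item The quasi-isomorphisms form an accessible and accessibly embedded full subcategory of $\Mor(\M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from $\lambda$-exactness. For (2), write $X$ as a $\lambda$-directed colimit of $\lambda$-presentable objects $X_i$. The map $\bigoplus_iX_i\to X$ is the colimit of the split epimorphisms $\bigoplus_{i\le j}X_i\to X_j$, so it is admissible. Hence the sum of a representative set of $\lambda$-presentable objects is a generator.

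For (3), let $c_n(f)$ be the map $\coker(d_{n+1})\to\cone(f)_{n-1}$ of the cone of $f$. It depends on $f$ in a colimit-preserving way, and $f$ is a quasi-isomorphism exactly when all $c_n(f)$ are admissible monomorphisms. So quasi-isomorphisms are closed under $\lambda$-filtered colimits. Let $f'\to f$ be $\lambda$-pure, with $f$ a quasi-isomorphism. By (1), the induced map between the domains of $c_n(f')$ and $c_n(f)$ is an admissible monomorphism. By the obscure axiom so is $c_n(f')$. Thus quasi-isomorphisms are closed under $\lambda$-pure subobjects, and \cite[Corollary 2.36]{AR} applies.
\end{proof}

By (3), Smith's recognition theorem \cite[Proposition 2.2]{Ba} takes the following form.

\begin{prop}\label{prop:smith}
Let $I$ be a set of maps in $\M$. Suppose that $I$-inj consists of quasi-isomorphisms, and that the quasi-isomorphisms in $\cof(I)$ are closed under pushouts and transfinite compositions. Then $\cof(I)$ and the quasi-isomorphisms are the cofibrations and weak equivalences of a combinatorial model structure on $\M$.
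\end{prop}

\subsection{Closure Under Filtered Colimits}
The next theorem requires no presentability assumption.

\begin{thm}\label{thm:closure}
Let $(\fL,\fR)$ be a cotorsion pair with enough $\fR$-objects on an exact category $\E$. Suppose that $\AdMon_\fL$ is closed under $\kappa$-filtered colimits in $\Mor(\E)$. If $\kappa<\aleph_\omega$, or if $0^\sharp$ does not exist, then $\AdMon_\fL$ is closed under all filtered colimits.
\end{thm}

We first isolate the combinatorics. Let $\theta$ be a regular cardinal, let $B_1,\dots,B_d$ be sets of functions with domain $\theta$, and put $B=B_1\times\dots\times B_d$. For $b\in B$, the \emph{line} $\ell_m(b)$ in direction $m$ consists of the points which agree with $b$ outside the $m$th coordinate. Call $S\subseteq B$ \emph{free} if it has a well-ordering with the following property: for each $b\in S$ there are $m\le d$ and $\delta<\theta$ such that $b'_m|\delta\neq b_m|\delta$ for every predecessor $b'$ of $b$ on $\ell_m(b)$.

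\begin{lem}\label{lem:comb}
Let $\theta<\kappa$ be infinite regular cardinals and $\chi$ a cardinal. Suppose that $\kappa<\aleph_\omega$ or that $0^\sharp$ does not exist. Then there are $d\ge1$, infinite cardinals $\mu_1,\dots,\mu_d\ge\chi$, and sets $B_m$ of functions $\theta\to\mu_m$ such that
\[
\mu_m^{<\theta}=\mu_m,\qquad |B_m|=2^{\mu_m},\qquad |B_j|\le\mu_m\ \text{ for } j<m,
\]
and every subset of $B_1\times\dots\times B_d$ of size less than $\kappa$ is free.
\end{lem}
\begin{proof}
There are arbitrarily large singular strong limit cardinals $\mu$ of cofinality $\theta$, and they satisfy $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$. We take the $\mu_m$ to be of this kind, each sufficiently large.

Suppose that $\kappa<\aleph_\omega$, so that $\kappa=\theta^{+d}$ for some $d\geq1$. Let $B_m$ consist of all functions $\theta\to\mu_m$. As $\theta$ is regular, the following statement, which goes back to Kuratowski \cite{Ku}, suffices. \emph{A subset $S$ of a product of $d$ sets with $|S|<\theta^{+d}$ has a well-ordering in which every $b\in S$ has fewer than $\theta$ predecessors on some line $\ell_m(b)$.}

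For $d=1$, order $S$ in type at most $\theta$. For $d>1$ we may assume that $S\subseteq\nu^d$, where $\nu=\theta^{+(d-1)}$. Let $S_{\xi,j}$ consist of the points of $S$ whose largest coordinate is $\xi$ and is first attained in position $j$. This block has size less than $\nu$ and lies in the hyperplane $b_j=\xi$. Order each block by induction, and order the blocks lexicographically. Let $b\in S_{\xi,j}$, and let $m\ne j$ be the direction given by the induction. A point $b'$ of $\ell_m(b)$ in an earlier block has $b'_j=\xi$, so it lies in $S_{\xi,j'}$ for some $j'<j$. This forces $j'=m$ and $b'_m=\xi$. So there is at most one such point, and the statement follows.

Now suppose that $0^\sharp$ does not exist. Take $d=1$ and $\mu=\mu_1>\kappa$. Jensen's covering theorem gives $2^\mu=\mu^+$ and the square principle at $\mu$ \cite{Je}. The latter implies the following principle, known as $\mathrm{ADS}_\mu$ \cite{CFM}. There are unbounded sets $A_\xi\subseteq\mu$ of order type $\theta$, for $\xi<\mu^+$, such that for each $\eta<\mu^+$ the sets $A_\xi$ with $\xi<\eta$ can be made pairwise disjoint by removing a bounded part from each. Let $B_1$ consist of the increasing enumerations of the $A_\xi$. If $S\subseteq B_1$ has size less than $\kappa$, there is thus $h:S\to\theta$ such that the sets $\{b(\alpha):\alpha\ge h(b)\}$ are pairwise disjoint. Well-order $S$ so that $h$ is non-decreasing. Then each $b$ differs from all its predecessors at $h(b)$.
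\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
\emph{Step 1: reduction to a vanishing statement.}
Let $(H_\alpha)_{\alpha<\delta}$ be an inverse system of abelian groups. A \emph{cocycle} is a family $c_{\alpha\beta}\in H_\alpha$, for $\alpha<\beta<\delta$, with $c_{\alpha\gamma}=c_{\alpha\beta}+c_{\beta\gamma}|_\alpha$. It is a \emph{coboundary} if it has the form $x_\beta|_\alpha-x_\alpha$, and $\lim^1H_\alpha$ is the group of cocycles modulo coboundaries. This group vanishes if and only if every inverse system of non-empty $H_\alpha$-torsors has non-empty limit. In particular it vanishes if it does so on a cofinal subset, or if $\delta$ is not a limit ordinal. We will prove for each infinite regular $\theta<\kappa$ that
\begin{equation}\label{eq:lim1}
{\lim_{\alpha<\theta}}^1\Hom(L_\alpha,R)=0\quad\text{for all chains }(L_\alpha)_{\alpha<\theta}\text{ in }\fL\text{ and all }R\in\fR .
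\end{equation}

This implies the theorem. By \cite[Theorem 1.5 and Corollary 1.7]{AR} it is enough to treat a chain $(i_\alpha)_{\alpha<\theta}$ in $\AdMon_\fL$ with $\theta$ regular, and by hypothesis we may take $\theta<\kappa$. Consider a lifting problem of $\colim i_\alpha$ against an admissible epimorphism with kernel $R\in\fR$. The solutions of its restriction to $i_\alpha$ form a non-empty torsor under $\Hom(\coker i_\alpha,R)$. By \eqref{eq:lim1} they can be chosen compatibly, and Lemma \ref{lem:llp}(1) applies.

\emph{Step 2: representing cocycles.}
We prove \eqref{eq:lim1} by induction on $\theta$. Fix the chain $(L_\alpha)$. For $\delta\le\theta$, the functor sending $X$ to the group of cocycles of $(\Hom(L_\alpha,X))_{\alpha<\delta}$ is corepresented by an object $K_\delta$, a cokernel of a map between coproducts of the $L_\alpha$. These objects form a continuous chain with $K_0=0$. A cocycle on $\delta+1$ is determined by the elements $c_{\alpha\delta}$, which are arbitrary. So $K_{\delta+1}\cong\bigoplus_{\alpha<\delta}L_\alpha$ lies in $\fL$. Put $K=K_\theta$ and $P=\bigoplus_{\alpha<\theta}L_\alpha$, and let $\iota:K\to P$ corepresent the coboundary map.

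For $R\in\fR$ write $C_\delta=\Hom(K_\delta,R)$ and $C=C_\theta$, and let $C'\subseteq C$ be the image of $\Hom(\iota,R)$. We must show that $C'=C$. By induction every cocycle on an ordinal $\delta<\theta$ is a coboundary. Therefore
\begin{equation}\label{eq:dense}
C'\to C_\delta\ \text{ is surjective for every }\delta<\theta .
\end{equation}
In particular $C_{\delta+1}\to C_\delta$ is surjective for every $R$. By Lemma \ref{lem:llp}(2), the map $K_\delta\to K_{\delta+1}$ lies in $\AdMon_\fL$.

\emph{Step 3: trees.}
For a cardinal $\mu$ let $T(\mu)$ be the tree of sequences in $\mu$ of length less than $\theta$, and put $D(\mu)=\colim_{t\in T(\mu)}K_{|t|}$, where $|t|$ is the length of $t$. Adding nodes one at a time in order of length exhibits $0\to D(\mu)$ as a transfinite composition of isomorphisms and pushouts of maps $K_\delta\to K_{\delta+1}$. So $D(\mu)\in\fL$. A map $D(\mu)\to R$ is a compatible family $g_t\in C_{|t|}$. By \eqref{eq:dense} and continuity, a compatible family on a downward closed set of nodes extends to any larger such set. Each function $b:\theta\to\mu$ determines a branch, and hence a map $u_b:K\to D(\mu)$.

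Take $\mu_m$ and $B_m$ as in Lemma \ref{lem:comb}, for a cardinal $\chi$ to be chosen in Step 4, and put $B=\prod_mB_m$. For every $m$ and every line $\ell$ in direction $m$, take a copy $D_\ell$ of $D(\mu_m)$. Let $D=\bigoplus_\ell D_\ell$. For $b\in B$ let $v_b:K\to D$ be the sum of the $d$ maps $u_{b_m}:K\to D_{\ell_m(b)}$. For $S\subseteq B$ define
\[
\phi_S:K^{(S)}\longrightarrow D\oplus P^{(S)}
\]
on the $b$th summand by $v_b$, together with $\iota$ into the $b$th copy of $P$. Then $\Hom(\phi_S,R)$ is surjective if and only if the map
\begin{equation}\label{eq:rho}
\Hom(D,R)\longrightarrow(C/C')^S,\qquad g\mapsto(gv_b+C')_{b\in S},
\end{equation}
is surjective.

We claim that this holds for all $R\in\fR$ when $S$ is free. Given an element of $(C/C')^S$, we construct $g$ by recursion along the well-ordering. At stage $b$ we define $g$ along the branch $b_j$ of the tree of $\ell_j(b)$, for each $j$. Let $m$ and $\delta$ be as in the definition of freeness. For $j\ne m$, extend the values already chosen to the whole branch in any way. On the tree of $\ell_m(b)$, no node $b_m|\alpha$ with $\alpha\ge\delta$ has been used. Extend as far as $b_m|\delta$ in any way. By \eqref{eq:dense}, the value at $b_m|\delta$ has a preimage in $C$ in any prescribed class modulo $C'$. So we can complete this branch in such a way that $gv_b$ has the required class. After the recursion, extend $g$ to all remaining nodes. This proves the claim.

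By Lemma \ref{lem:llp}(2), $\phi_S\in\AdMon_\fL$ whenever $|S|<\kappa$. The $\kappa$-filtered colimit of these maps is $\phi_B$, so $\phi_B\in\AdMon_\fL$. Hence \eqref{eq:rho} is surjective for $S=B$.

\emph{Step 4: counting.}
Suppose that $H=C/C'$ is non-zero for some $R$, and take $\chi=|C|$. Let $V_m\subseteq H^{B_m}$ be the image of $\Hom(D(\mu_m),R)$ under $g\mapsto(gu_b+C')_b$. Since $|T(\mu_m)|=\mu_m$ and $|C_\delta|\le\mu_m$, we have $|V_m|\le2^{\mu_m}$.

Let $H_m$ be the quotient of $H^{B_1\times\dots\times B_m}$ by the subgroup of sums $f_1+\dots+f_m$ in which $f_j$ restricts to an element of $V_j$ on every line in direction $j$. Then $H_0=H$, and $H_d$ is the cokernel of \eqref{eq:rho} for $S=B$. Moreover $H_m$ is the quotient of $H_{m-1}^{B_m}$ by the image of $V_m^{B_1\times\dots\times B_{m-1}}$. That image has at most $2^{\mu_m}$ elements, while $H_{m-1}^{B_m}$ has at least $2^{2^{\mu_m}}$ elements if $H_{m-1}\neq0$. By induction $H_d\ne0$, contradicting Step 3.
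\end{proof}

\begin{cor}\label{cor:pureinj}
Let $n<\omega$. Over any ring, every $\aleph_n$-pure-injective module is pure-injective.
\end{cor}
\begin{proof}
Let $M$ be $\aleph_n$-pure-injective. In the pure exact structure put $\fL={}^\perp M$ and $\fR=\fL^\perp$. There are enough $\fR$-objects, since $\fR$ contains the pure-injectives. If $L$ is an $\aleph_n$-directed colimit of modules $L_i\in\fL$, then the kernel of $\bigoplus L_i\to L$ is an $\aleph_n$-pure submodule, and the long exact sequence gives $L\in\fL$. By Theorem \ref{thm:closure}, $\fL$ is closed under filtered colimits. It contains the finitely presented modules, and hence all modules.
\end{proof}

\section{Exact Model Structures}\label{sec:exact}

Let $\fL$ be a class of objects and $\fR=\fL^\perp$. Following \cite{G04}, let $\tL$ and $\tR$ be the classes of acyclic complexes with cycles in $\fL$ and $\fR$ respectively. A complex $X$ lies in $\dgL$ if its terms are in $\fL$ and $\bHom(X,K)$ is acyclic for all $K\in\tR$. The class $\dgR$ is defined dually. For $\fL=\Flat$, the objects of $\dgL$ are the \emph{$dg$-flat} complexes.

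Let $(\fL,\fR)$ be a cotorsion pair. If $X$ has terms in $\fL$ and $K$ has terms in $\fR$, then extensions of $X$ by $K$ split degree-wise, so
\begin{equation}\label{eq:ext}
\Ext^1(X,K)\cong H_{-1}\bHom(X,K).
\end{equation}
The class $\dgL$ contains $S^n(L)$ for $L\in\fL$, and is closed under shifts, coproducts and extensions. An acyclic complex $X$ sits in a short exact sequence
\begin{equation}\label{eq:cycles}
0\to\bigoplus_nS^n(Z_nX)\to X\to\bigoplus_nS^{n+1}(Z_nX)\to0,
\end{equation}
so $\tL\subseteq\dgL$.

\begin{lem}\label{lem:acyclic}
Let $(\fL,\fR)$ be a complete hereditary cotorsion pair, and let $X\in\dgL$. The following are equivalent.
\begin{enumerate}
\item $X$ is acyclic.
\item $\bHom(X,S^0(R))$ is acyclic for all $R\in\fR$.
\item $X\in\tL$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (2) says that every map from $\coker(d_{n+2})$ to an object of $\fR$ extends to $X_n$. By Lemma \ref{lem:llp}(2), each $\coker(d_{n+2})\to X_n$ then lies in $\AdMon_\fL$, which gives (3). Clearly (3) implies (1).

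Assume (1), and let $f_n:Z_nX\to R_n$ be a map with $R_n\in\fR$. We must extend it to $X_n$. Given $f_m:Z_mX\to R_m$ with $R_m\in\fR$, push out $Z_mX\to X_m$ along $f_m$, and embed the pushout admissibly in some $K_m\in\fR$. By heredity $R_{m-1}=K_m/R_m$ lies in $\fR$, and $X_m\to K_m$ induces $f_{m-1}:Z_{m-1}X\to R_{m-1}$. Iterating gives a complex
\[
K=(0\to R_n\to K_n\to K_{n-1}\to\cdots)\in\tR,
\]
with $R_n$ in degree $n+1$, and a chain map $X\to K$ whose component in degree $n+1$ is $f_nd_{n+1}$. Since $X\in\dgL$ this map is null-homotopic. The component $X_n\to R_n$ of a null-homotopy extends $f_n$.
\end{proof}

\begin{thm}\label{thm:gillespie}
Let $\E$ be a locally presentable $\kappa$-exact category, and let $(\fL,\fR)$ be a small complete hereditary cotorsion pair on $\E$. Then $\M$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms, and whose cofibrations (resp.\ trivial cofibrations) are the admissible monomorphisms with cokernel in $\dgL$ (resp.\ $\tL$). If $\M=\Ch(\E)$ then the class of fibrations is $\AdEpi_{\dgR}$, so the model structure is exact.
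\end{thm}
\begin{proof}
Let $G\in\fL$ be a generator. Lemma \ref{lem:J} gives a set $J\subseteq\AdMon_\fL$ with $J\text{-inj}\subseteq\AdEpi_\fR$. Let $I$ be the set of maps $j\square s_n$ with $j\in J$. The map $j\square s_n$ is $j$ in degree $n$ and an isomorphism in other degrees, so it lies in $\AdMon_{\dgL}$.

Let $p:X\to Y$ be in $I$-inj, with kernel $K$. By adjunction each map
\[
q_n:X_n\to Y_n\times_{Z_{n-1}Y}Z_{n-1}X
\]
is in $J$-inj. So are its pullbacks $Z_nX\to Z_nY$ and $K_n\to Z_{n-1}K$. The second of these shows that $K\in\tR$. The map $p_n$ is the composite of $q_n$ with a pullback of $Z_{n-1}X\to Z_{n-1}Y$, so it too is in $J$-inj. Thus $I\text{-inj}\subseteq\AdEpi_{\tR}$, and in particular $I$-inj consists of quasi-isomorphisms.

By \eqref{eq:ext} and the lifting criterion, $\AdMon_{\dgL}$ lifts against $\AdEpi_{\tR}$ in $\Ch(\E)$. So every map of $\M$ in $\AdMon_{\dgL}$ lies in $\cof(I)$. Conversely let $i\in\cof(I)$. By Lemma \ref{lem:llp}(1) it is degree-wise in $\AdMon_\fL$. It lifts against $\AdEpi_{\tR}$ in $\Ch(\E)$, because the maps in $I$ do. So $\coker i\in{}^\perp\tR$, and $\coker i\in\dgL$ by \eqref{eq:ext}.

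Next we claim that $i\in\cof(I)$, with cokernel $X$, is a quasi-isomorphism if and only if it lifts in $\Ch(\E)$ against all the projections $D^n(R)\to S^n(R)$ with $R\in\fR$. If $X$ is acyclic then $\Ext^1(X,S^{n-1}(R))=0$ by Lemma \ref{lem:acyclic} and \eqref{eq:ext}, so $i$ lifts. If $i$ lifts then so does $0\to X$. Then every map $X\to S^n(R)$ is null-homotopic, and $X$ is acyclic by Lemma \ref{lem:acyclic}.

It follows that the quasi-isomorphisms in $\cof(I)$ are closed under pushouts and transfinite compositions. Proposition \ref{prop:smith} gives the model structure, and Lemma \ref{lem:acyclic} identifies the trivial cofibrations.

Finally let $\M=\Ch(\E)$. A fibration lifts against $0\to D^n(G)$, so it is an admissible epimorphism, and its kernel lies in $\tL^\perp$. Conversely such maps are fibrations by the lifting criterion. We have $\tL^\perp=\dgR$ by \eqref{eq:ext} and the isomorphism $\Ext^1(D^n(L),K)\cong\Ext^1(L,K_n)$.
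\end{proof}

\section{Homotopical Algebra}\label{sec:HA}

In this section $\E$ is a locally presentable closed symmetric monoidal exact category. A complex $X\in\M$ is \emph{$K$-flat} if $X\otimes W$ is acyclic for every acyclic $W\in\M$, or equivalently if $X\otimes-$ preserves quasi-isomorphisms. A \emph{$K$-flat resolution} of $E\in\E$ is a quasi-isomorphism $Q\to S^0(E)$ with $Q\in\M$ $K$-flat.

\subsection{Necessary Conditions}
\begin{prop}\label{prop:nec}
Suppose that $\M$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms.
\begin{enumerate}
\item $\E$ is $\kappa$-exact for some $\kappa$.
\item If all copowers $k^{(\Lambda)}$ are flat, then coproducts in $\E$ are exact.
\item If cofibrant objects are $K$-flat, then $T\otimes X$ is acyclic for every acyclic $K$-flat $T$ and every $X\in\M$. Moreover all copowers $k^{(\Lambda)}$ are flat.
\end{enumerate}
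\end{prop}
\begin{proof}
We regard short exact sequences as acyclic complexes. Part (1) holds because the weak equivalences of a combinatorial model category are closed under $\kappa$-filtered colimits for large $\kappa$ \cite[Proposition 7.3]{Du}.

Let $q_X:X^c\to X$ be a functorial cofibrant replacement. For (2), let $(X_i)_{i\in\Lambda}$ be acyclic complexes with sum $X$. Each $q_{X_i}$ is a retract of $q_X$. So $\bigoplus q_{X_i}$ is a retract of $k^{(\Lambda)}\otimes q_X$, and is a quasi-isomorphism. Its domain is acyclic, because each $0\to X_i^c$ is a trivial cofibration. Hence $X$ is acyclic.

In (3), $T\otimes X$ is quasi-isomorphic to $T\otimes X^c$, which is acyclic. Apply this to $T=\cone(k^c\to k)$. We find that $(k^c)^{(\Lambda)}\otimes W\cong k^c\otimes W^{(\Lambda)}$ is quasi-isomorphic to $W^{(\Lambda)}$ for every $W$. As $(k^c)^{(\Lambda)}$ is cofibrant, $W^{(\Lambda)}$ is acyclic whenever $W$ is.
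\end{proof}

\subsection{The Model Structure Associated to a $K$-Flat Resolution}
The following lemma is our substitute for exactness of filtered colimits.

\begin{lem}\label{lem:split}
Suppose that coproducts in $\E$ are exact. Then a transfinite composition of degree-wise split monomorphisms with acyclic cokernels is a degree-wise split monomorphism with acyclic cokernel.
\end{lem}
\begin{proof}
The composite is clearly degree-wise split. Passing to cokernels, we may assume that the continuous chain $(X_\alpha)_{\alpha\le\delta}$ has $X_0=0$. By induction we may assume that $\delta$ is a limit ordinal and that $X_\alpha$ is acyclic for $\alpha<\delta$. For $\delta=\omega$ the telescope $\bigoplus X_n\to\bigoplus X_n\to X_\omega$ is degree-wise split exact, and we are done.

In general let $T$ be the direct sum totalisation of the augmented bar complex
\[
\cdots\to\bigoplus_{\alpha_0<\alpha_1<\delta}X_{\alpha_0}\to\bigoplus_{\alpha_0<\delta}X_{\alpha_0}\to X_\delta .
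\]
Filter by columns. The case $\delta=\omega$ shows that the quotient of $T$ by its last column $X_\delta$ is acyclic. So it suffices to show that $T$ is contractible.

For $\beta\le\delta$ let $T^\beta\subseteq T$ be obtained by replacing every $X_\alpha$ with $X_{\min(\alpha,\beta)}$. This is a continuous chain of degree-wise split monomorphisms from $0$ to $T$. The quotient $T^{\beta+1}/T^\beta$ is the tensor product of $X_{\beta+1}/X_\beta$ with the augmented chain complex of the full simplex on the non-empty set $\{\alpha:\beta<\alpha<\delta\}$. It is therefore contractible. Hence each $T^\beta\to T^{\beta+1}$ splits, and $T$ is a sum of contractible complexes.
\end{proof}

In particular, if coproducts are exact then every complex of flat objects in $\Ch_{\ge0}(\E)$ is $K$-flat. So in that case enough flat objects provide $K$-flat resolutions.

\begin{prop}\label{prop:Q}
Suppose that $\E$ is $\kappa$-exact with exact coproducts. Let $G$ be a generator, with a $K$-flat resolution $Q\to S^0(G)$. Let $\mathcal P$ be the set of finite tensor products of copies of $Q$ and $D^1(G)$, including the unit, and let $I$ be the set of maps $P\otimes s_n$ with $P\in\mathcal P$. Then $\cof(I)$ and the quasi-isomorphisms define a combinatorial, proper, monoidal model structure on $\M$ which satisfies the monoid axiom. Its cofibrations are degree-wise split, and its cofibrant objects are $K$-flat.
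\end{prop}

We call this the \emph{$Q$-model structure}.

\begin{proof}
Let $p:X\to Y$ be in $I$-inj, and let $e:Z_0Q\to G$ be the admissible epimorphism induced by the resolution. A map $z:G\to Z_n\cone(p)$ is the same thing as a commutative square from $G\otimes s_n$ to $p$. Precompose this square with $Q\otimes s_n\to G\otimes s_n$, choose a lift, and restrict the lift along $S^0(Z_0Q)\to Q$. This shows that $ze$ factors through $\cone(p)_{n+1}$. Now take an admissible epimorphism $G^{(\Lambda)}\to Z_n\cone(p)$. Its composite with $e^{(\Lambda)}$ is an admissible epimorphism, as coproducts are exact, and it factors through $\cone(p)_{n+1}$. By the obscure axiom $\cone(p)$ is acyclic.

The maps in $I$, and hence those in $\cof(I)$, are degree-wise split monomorphisms. So Lemma \ref{lem:split} and Proposition \ref{prop:smith} give the model structure.

The objects of $\mathcal P$ are $K$-flat, since $D^1(G)$ is contractible. By Lemma \ref{lem:split}, so are all cofibrant objects. The unit is cofibrant, and $I\square I\subseteq\cof(I)$ because $\mathcal P$ is closed under tensor products. So the pushout-product of two cofibrations is a cofibration. Its cokernel is the tensor product of their cokernels, which is acyclic if either factor is. Thus the model structure is monoidal. If $j$ is a trivial cofibration and $X\in\M$, then $X\otimes j$ is degree-wise split, and has acyclic cokernel by Proposition \ref{prop:nec}(3). The monoid axiom now follows from Lemma \ref{lem:split}.

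For properness, note that if $X'\to X\oplus Y'\to Y$ is short exact, then $X'\to X$ is a quasi-isomorphism if and only if $Y'\to Y$ is. A pushout square along a cofibration gives such a sequence, so the structure is left proper.

Let $X\to Y$ be a fibration and $Y'\to Y$ a quasi-isomorphism. It suffices to show that $X\oplus Y'\to Y$ is an admissible epimorphism. Whenever $D^n(G)$ lies in $\M$ it is trivially cofibrant, and then $X_n\to Y_n$ is an admissible epimorphism. This leaves only degree $0$ when $\M=\Ch_{\ge0}(\E)$. There $Y_1\oplus Y'_0\to Y_0$ is an admissible epimorphism, and hence so is $X_1\oplus Y_0'\to Y_0$. The latter factors through $X_0\oplus Y'_0$, and the obscure axiom applies.
\end{proof}

\subsection{HA Contexts}
We use the definition from \cite[Section 7]{K}. A combinatorial symmetric monoidal model category $\M$ is a \emph{HA context} if the following hold for every commutative monoid $A$ in $\M$.
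\begin{enumerate}
\item $\M$ is proper and pointed, and for cofibrant replacements $X^c,Y^c$ and fibrant replacements $X^f,Y^f$ the maps $X^c\sqcup Y^c\to X\sqcup Y\to X^f\times Y^f$ are equivalences.
\item The homotopy category of $\M$ is additive.
\item The transferred model structure on $A$-modules exists, and is combinatorial, proper and symmetric monoidal.
\item If $M$ is a cofibrant $A$-module, then $M\otimes_A-$ preserves equivalences.
\item The transferred model structures on unital and on non-unital commutative $A$-algebras exist, and are combinatorial and proper.
\item If $B$ is a cofibrant commutative $A$-algebra, then $B\otimes_A-$ preserves equivalences.
\end{enumerate}

\begin{prop}\label{prop:HA}
If $\E$ is enriched over $\Q$, then the $Q$-model structure is a HA context.
\end{prop}
\begin{proof}
We have proved properness. The rest of (1), and (2), hold because $\M$ is additive and quasi-isomorphisms are closed under finite sums. All the categories of modules and algebras below are locally presentable, and their transferred structures inherit right properness from $\M$.

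The monoid axiom gives a combinatorial monoidal model structure on $A$-modules \cite[Theorem 4.1]{SS}. Its cofibrations are degree-wise split, so it is left proper. A cofibrant module is a retract of a module $M$ built by attaching the cells $A\otimes P\otimes s_n$, and each attachment splits as a map of graded $A$-modules. So for an acyclic $A$-module $N$, the complex $M\otimes_AN$ has a degree-wise split filtration whose quotients are shifts of the acyclic complexes $P\otimes N$. By Lemma \ref{lem:split} it is acyclic. This proves (3) and (4).

Let $j:X\to Y$ be a cofibration in $\M$ with cokernel $T$, and let $B\to B'$ be a pushout of $\Sym(j)$ in commutative monoids. A graded splitting of $j$ identifies $B'$ with $B\otimes\Sym T$ as a graded $B$-algebra. The submodules $B\otimes\Sym^{\le r}T$ are stable under the differential. Hence
\begin{itemize}
\item[$(*)$] $B\to B'$ is a countable composition of maps of $B$-modules which split as graded $B$-modules and have cokernels $B\otimes\Sym^rT$, for $r\ge1$.
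\end{itemize}
Over $\Q$, the complex $\Sym^rT$ is a retract of $T^{\otimes r}$. So it is $K$-flat, and it is acyclic if $T$ is. By Proposition \ref{prop:nec}(3) and Lemma \ref{lem:split}, transfinite compositions of pushouts of maps $\Sym(j)$, with $j$ a trivial cofibration, are quasi-isomorphisms. So the transferred model structure exists on commutative monoids \cite[Lemma 2.3]{SS}.

We claim that if $B\to B'$ is a cofibration of commutative monoids and $N$ is an acyclic $B$-module, then $B'\otimes_BN$ is acyclic. We may assume that $B\to B'$ is a transfinite composition of maps $B_\alpha\to B_{\alpha+1}$ as in $(*)$. Then $B_\alpha\otimes_BN\to B_{\alpha+1}\otimes_BN$ is a countable composition of degree-wise split monomorphisms with cokernels $(B_\alpha\otimes_BN)\otimes\Sym^rT_\alpha$. The claim follows by induction on $\alpha$ from Lemma \ref{lem:split}.

Applying the claim to cones shows that $B'\otimes_B-$ preserves quasi-isomorphisms. This gives (6), and left properness for commutative monoids. Commutative $A$-algebras form the category under $A$. Non-unital ones form, via $N\mapsto A\oplus N$, the category under and over $A$. In both cases the induced model structure is the transferred one, and it is again combinatorial and proper. This proves (5).
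\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HA}]
By Proposition \ref{prop:nec} and cofibrant replacement, (i) implies (ii). By Lemma \ref{lem:acc}(2) and Proposition \ref{prop:Q}, (ii) implies (i) together with the additional properties. Over $\Q$, (ii) implies (iii) by Proposition \ref{prop:HA}. Finally (iii) implies (i), by axiom (4) with $A=k$.
\end{proof}

\section{The Flat Model Structure}\label{sec:flat}

Let $\E$ be as in Theorem \ref{thm:main}, and fix a regular $\lambda\ge\kappa$ such that $\E$ is locally $\lambda$-presentable.

\subsection{Existence}
\begin{prop}\label{prop:pair}
If \textup{(d)} holds, then $(\Flat,\Flat^\perp)$ is a small complete hereditary cotorsion pair.
\end{prop}
\begin{proof}
By Lemma \ref{lem:flat} and (d), the class $\AdMon_\Flat$ is closed under pushouts, retracts and transfinite compositions. In particular each $k^{(\Lambda)}$ is flat, so copowers are exact. Hence any flat object $G$ with an admissible epimorphism onto a generator is itself a generator. Fix such a $G$.

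Let $S\to F$ be a $\lambda$-pure monomorphism with $F$ flat. By Lemma \ref{lem:acc}(1), $X\otimes S\to X\otimes F$ is an admissible monomorphism for every $X$. If $X\to Y$ is an admissible monomorphism, then so is $X\otimes S\to Y\otimes F$, and hence so is $X\otimes S\to Y\otimes S$. Thus $S$ is flat. By the $3\times3$ lemma $F/S$ is flat too. By \cite[Theorem 2.33]{AR} there is a cardinal $\gamma$ such that every map out of $G$ factors through a $\gamma$-presentable $\lambda$-pure subobject of its codomain. Let $\mathcal S$ be a representative set of the $\gamma$-presentable flat objects.

We claim that every $A\to B$ in $\AdMon_\Flat$ is a transfinite composition of maps in $\AdMon_{\mathcal S}$. Enumerate $\Hom(G,B)$ as $(f_\alpha)_{\alpha<\delta}$. We construct a continuous chain $(B_\alpha)_{\alpha\le\delta}$ over $B$, with $B_0=A$ and with each $B_\alpha\to B$ in $\AdMon_\Flat$. Given $B_\alpha$, factor the composite of $f_\alpha$ and $B\to B/B_\alpha$ through a $\gamma$-presentable $\lambda$-pure subobject $S$. Let $B_{\alpha+1}\to B$ be the pullback of $S\to B/B_\alpha$. Then $B_{\alpha+1}/B_\alpha\cong S$ and $B/B_{\alpha+1}\cong(B/B_\alpha)/S$ are flat, and $f_\alpha$ factors through $B_{\alpha+1}$. At a limit stage, $B_\alpha\to B$ lies in $\AdMon_\Flat$ by (d). The admissible monomorphism $B_\delta\to B$ is surjective on maps from $G$, so it is an isomorphism. This proves the claim.

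It follows that objects of $\mathcal S^\perp$ are injective with respect to $\AdMon_\Flat$, so $\mathcal S^\perp=\Flat^\perp$. Let $J$ be as in Lemma \ref{lem:J}, so that $\cof(J)\subseteq\AdMon_\Flat$. The small object argument, applied to $0\to X$ and $X\to0$, gives the two maps required for completeness. If $X\in{}^\perp(\Flat^\perp)$ then the resulting map from a flat object onto $X$ splits, so $X$ is flat. Heredity follows from Lemma \ref{lem:flat}.
\end{proof}

\begin{prop}\label{prop:exists}
If \textup{(d)} holds, then the flat model structure exists on $\M$. It is combinatorial and monoidal, and its cofibrant objects are $K$-flat. Coproducts in $\E$ are exact. If $G$ is a flat generator, then the identity is a left Quillen equivalence from the $S^0(G)$-model structure to the flat model structure.
\end{prop}
\begin{proof}
The model structure exists and is combinatorial by Proposition \ref{prop:pair} and Theorem \ref{thm:gillespie}. Coproducts are exact by Proposition \ref{prop:nec}(2). So Proposition \ref{prop:Q} applies with $Q=S^0(G)$. The cokernels of its generating cofibrations are bounded complexes of flat objects, and so are $dg$-flat. This gives the Quillen equivalence.

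For $K$-flatness we may work in $\Ch(\E)$. Let $X$ be $dg$-flat, and let $X^c\to X$ be a cofibrant replacement in the $S^0(G)$-model structure. Its cone $T$ is acyclic and $dg$-flat, so $T$ has flat cycles by Lemma \ref{lem:acyclic}. Tensor the sequence \eqref{eq:cycles} for $T$ with an acyclic complex. By Lemma \ref{lem:flat} and exactness of coproducts, the result is short exact and its outer terms are acyclic. So $T$ is $K$-flat. Since $X^c$ is $K$-flat, so is $X$.

The unit is cofibrant. The generating cofibrations are the maps $j\square s_n$, where $j:A\to B$ is an admissible monomorphism with $B$ and $F=\coker j$ flat, and hence with $A$ flat. Let $j':A'\to B'$ be another such map, with cokernel $F'$. Then $j\square j'$ is the pullback of the admissible monomorphism $F\otimes A'\to F\otimes B'$ along the admissible epimorphism $B\otimes B'\to F\otimes B'$. So it is an admissible monomorphism with flat cokernel $F\otimes F'$. The map $(j\square s_n)\square(j'\square s_m)$ is a pushout of $(j\square j')\square s_{n+m}$, and is therefore a cofibration. It follows that all pushout-products of cofibrations are cofibrations. If one factor is trivial, the cokernel is acyclic by $K$-flatness.
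\end{proof}

\subsection{Necessity}
\begin{prop}\label{prop:complete}
If the flat model structure exists on $\M$, then $(\Flat,\Flat^\perp)$ is a complete cotorsion pair.
\end{prop}
\begin{proof}
Let $X\in\E$. A cofibrant replacement $Q\to S^0(X)$ gives an admissible epimorphism $Q_0\to X$, so there are enough flat objects.

Factor $S^0(X)\to0$ as a cofibration $S^0(X)\to T$ followed by a trivial fibration. Then $X\to T_0$ lies in $\AdMon_\Flat$. The left adjoint of evaluation in degree $0$ is $D^0$ or $S^0$, according to the choice of $\M$, and it takes $\AdMon_\Flat$ to cofibrations. So $T_0$ is injective with respect to $\AdMon_\Flat$, and hence $T_0\in\Flat^\perp$.

Now let $N$ be the kernel of $Q_0\to X$, and choose $N\to C$ in $\AdMon_\Flat$ with $C\in\Flat^\perp$. Pushing out gives a short exact sequence $C\to F\to X$, in which $F$ is flat by Lemma \ref{lem:flat}. This sequence splits if $X\in{}^\perp(\Flat^\perp)$, so ${}^\perp(\Flat^\perp)=\Flat$.
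\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) consists of Propositions \ref{prop:exists} and \ref{prop:complete}. For (2), assume (c). Then there are enough flat objects. Since $\E$ is $\kappa$-exact and $\otimes$ preserves colimits, both $\Flat$ and $\AdMon_\Flat$ are closed under $\kappa$-filtered colimits. So Theorem \ref{thm:closure} gives (d). Part (3) is Example \ref{ex:compact} below.
\end{proof}

\section{Extended Examples}\label{sec:ex}

\subsection{Derived Complete Modules}
Let $R$ be a commutative ring, and let $\pi\in R$ be neither a unit nor a zero-divisor. Let $\E_R$ be the category of \emph{derived $\pi$-complete} modules, that is, of modules $M$ with $\Hom(R[1/\pi],M)=0=\Ext^1(R[1/\pi],M)$. Put
\[
T=\Hom_R(R[1/\pi]/R,-),\qquad\Delta=\Ext^1_R(R[1/\pi]/R,-).
\]
We use the following standard facts; see \cite{Po}. The category $\E_R$ is a locally $\aleph_1$-presentable exact abelian subcategory of $R$-modules, closed under products, with reflector $\Delta$. It is closed symmetric monoidal under $\Delta(-\otimes_R-)$. We have $\Delta M/\pi\Delta M\cong M/\pi M$, and $\Delta M=0$ if $M=\pi M$. If $M$ has no $\pi$-torsion then $\Delta M$ is its $\pi$-adic completion, which again has no $\pi$-torsion. Finally, $\Delta$ preserves a short exact sequence if $T$ vanishes on its last term.

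The functor $T$ vanishes on submodules of objects of $\E_R$, and in particular on direct sums of such objects. So coproducts in $\E_R$ are exact, and the projectives $\Delta(R^{(\Lambda)})$ are flat. Thus Theorem \ref{thm:HA} applies to every $\E_R$. Filtered colimits are not exact, since the chain of monomorphisms $R/\pi\to R/\pi^2\to\cdots$ has colimit $\Delta(R[1/\pi]/R)=0$. So \cite[Theorem 1.1]{K} never applies.

For the next two examples let $V$ be the valuation ring of a complete non-archimedean field $K$, and let $0<|\pi|<1$.

\begin{example}\label{ex:val}
\emph{The flat model structure exists for $\E_V$.} We first show that the flat objects are the torsion-free ones. Tensoring with $\pi:V\to V$ shows that flat objects are torsion-free. Conversely, let $F\in\E_V$ be torsion-free. Then $F$ is a flat $V$-module, so it suffices to show that $T(F\otimes_VM)=0$ for $M\in\E_V$. As $K/V$ is countably presented, we may replace $F$ by a countably generated submodule $F_0$.

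The module $F_0$ is $\pi$-adically separated, so its gauge is a norm on the countable-dimensional space $F_0\otimes K$. Such a space has a basis $(e_i)$ with $\|\sum a_ie_i\|\ge|\pi|\max_i\|a_ie_i\|$ \cite[\S2.6]{BGR}. Rescale it so that $|\pi|\le\|e_i\|<1$. The free module $F_1$ on the $e_i$ then satisfies $\pi^2F_0\subseteq F_1\subseteq F_0$. So multiplication by $\pi^2$ on $F_0\otimes M$ factors through a direct sum of copies of $M$, and therefore kills $T(F_0\otimes M)$. But $\pi$ acts injectively on the values of $T$, because $K/V$ is divisible. Hence $T(F_0\otimes M)=0$.

In $V$-modules, a filtered colimit of short exact sequences with torsion-free last term is again such a sequence, and $\Delta$ preserves sequences of this kind. So (d) holds. If the valuation is not discrete, the maximal ideal $\mathfrak m=\mathfrak m^2$ is flat but not projective, so this is not the projective model structure. Taking the product of $\E_V$ with sheaves of abelian groups on $\mathbb R$ gives an example with neither enough projectives nor exact filtered colimits.
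\end{example}

\begin{example}\label{ex:disc}
\emph{The flat model structure does not exist for $\E_{V[x]}$.} The unit is the ring $V\langle x\rangle$ of restricted power series. Let $F$ be the colimit in $\E_{V[x]}$ of the chain of flat objects
\[
V\langle x\rangle\xrightarrow{\ x\ }V\langle x\rangle\xrightarrow{\ x\ }\cdots .
\]
Its tensor product with $M$ is $\Delta(M[1/x])$. Consider the monomorphism $V\langle x\rangle\to V\langle y\rangle$ given by $x\mapsto\pi y$. Tensoring it with $F$ gives $F\to0$, since $\pi$ is invertible on $V\langle y\rangle[1/x]$. But $F/\pi F=(V/\pi)[x^{\pm1}]$ is non-zero, so $F$ is not flat and (d) fails. By Theorem \ref{thm:main}(2) with $\kappa=\aleph_1$, so do (a), (b) and (c).
\end{example}

\subsection{A Strongly Compact Cardinal}
\begin{example}\label{ex:compact}
Let $\kappa$ be strongly compact, and let $\mathcal D$ be the category of $\Q$-vector spaces of dimension less than $\kappa$. Let $\mathcal A$ be the category of additive functors $\mathcal D\to\mathrm{Ab}$ which preserve products of fewer than $\kappa$ objects. Since $\mathcal D$ is semisimple, these are the functors preserving $\kappa$-small limits. So $\mathcal A$ is locally $\kappa$-presentable, its $\kappa$-presentable objects are the functors $h^U=\Hom(U,-)$, and $U\mapsto h^U$ takes $\kappa$-small limits to colimits. Kernels, cokernels and products in $\mathcal A$ are computed object-wise, so $\mathcal A$ is abelian with exact products.

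Filtered colimits in $\mathcal A$ are not exact. Indeed, for $U=\Q^{(\omega)}$ the projections $U\to\Q^n$ give monomorphisms $h^{\Q^n}\to h^U$. Their colimit $h^{\Q^\omega}\to h^U$ is not a monomorphism, because $U\to\Q^\omega$ is not surjective.

We claim that $h^\Q$ is injective. Write a monomorphism $u$ of $\mathcal A$ as a $\kappa$-directed colimit of maps between representables, and replace these maps by the inclusions of their images. Then $u$ is the colimit of maps $h^{U_i'}\to h^{U_i}$ induced by surjections $U_i\to U'_i$, and $\Hom(u,h^\Q)$ is the map $\lim U_i\to\lim U'_i$. Each fibre of this map is the limit of a $\kappa$-directed inverse system of non-empty sets $Y_i$ of size less than $\kappa$. Choose points $y_j\in Y_j$. By strong compactness there is a $\kappa$-complete ultrafilter on the index set containing all the sets $\{j:j\ge i\}$. For each $i$, the image of $y_j$ in $Y_i$ is constant for almost all $j$. These constants form a point of the limit, which proves the claim.

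Every object of $\mathcal D$ is a retract of a $\kappa$-small power of $\Q$, so an object $M\in\mathcal A$ is zero if $M(\Q)=0$. Hence $h^\Q$ is simple and embeds in every non-zero object. It is therefore an injective cogenerator. In particular $\mathcal A$ has enough injectives and exact coproducts.

Let $\E=\mathrm{Vect}_\Q\times\mathcal A$, with the closed symmetric monoidal structure
\[
(U,M)\otimes(U',M')=\bigl(U\otimes U',\ (U\otimes M')\oplus(U'\otimes M)\bigr).
\]
This category is abelian and locally $\kappa$-presentable. Every object is flat, since coproducts in $\mathcal A$ are exact and exact sequences of vector spaces split. So (d) fails. The flat cotorsion pair is the injective one, so (c) holds.

Finally, every complex is $dg$-flat, so the flat model structure is the injective one. As products are exact and there are enough injectives, every complex has a quasi-isomorphism to a $K$-injective complex of injectives \cite[Application 2.4]{BN}. Adding a contractible complex of injectives makes this map a monomorphism. Every complex is also a quotient of a contractible one. The pushout argument of Proposition \ref{prop:complete} now shows that the acyclic complexes and the $dg$-injective complexes form a complete cotorsion pair. The acyclic $dg$-injective complexes are the injective objects of $\Ch(\E)$, so Hovey's correspondence \cite[Theorem 2.2]{Ho} gives (a).
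\end{example}

\begin{thebibliography}{HPSV}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Ba]{Ba} C. Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010), 245--320.

\bibitem[BS]{BS} S. Bazzoni and J. \v{S}aroch, \emph{Enochs' conjecture for cotorsion pairs and more}, Forum Math. (2024).

\bibitem[BN]{BN} M. B\"okstedt and A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[B\"u]{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Local and stable homological algebra in Grothendieck abelian categories}, Homology Homotopy Appl. \textbf{11} (2009), 219--260.

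\bibitem[CS]{CS} M. Cort\'es-Izurdiaga and J. \v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem[CFM]{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem[Du]{Du} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001), 177--201.

\bibitem[EGO]{EGO} S. Estrada, J. Gillespie and S. Odaba\c{s}{\i}, \emph{K-flatness in Grothendieck categories: application to quasi-coherent sheaves}, arXiv:2306.04816.

\bibitem[G04]{G04} J. Gillespie, \emph{The flat model structure on $\mathrm{Ch}(R)$}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3369--3390.

\bibitem[G06]{G06} J. Gillespie, \emph{The flat model structure on complexes of sheaves}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2855--2874.

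\bibitem[HPSV]{HPSV} D. Herbera, W. Pitsch, M. Saor\'in and S. Virili, \emph{A poisonous example to explicit resolutions of unbounded complexes}, arXiv:2407.09741.

\bibitem[Ho]{Ho} M. Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem[Je]{Je} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[Ke]{Ke} B. Keller, \emph{Derived categories and their uses}, Handbook of algebra, Vol. 1, North-Holland, 1996, 671--701.

\bibitem[K]{K} J. Kelly, \emph{Flat model structures for accessible exact categories}, arXiv:2401.06679.

\bibitem[Ku]{Ku} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem[Po]{Po} L. Positselski, \emph{Contraadjusted modules, contramodules, and reduced cotorsion modules}, Moscow Math. J. \textbf{17} (2017), 385--455.

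\bibitem[PR]{PR} L. Positselski and J. Rosick\'y, \emph{Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories}, J. Algebra \textbf{483} (2017), 83--128.

\bibitem[PS]{PS} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Derived, coderived, and contraderived categories of locally presentable abelian categories}, J. Pure Appl. Algebra \textbf{226} (2022), 106883.

\bibitem[SaSt]{SaSt} M. Saor\'in and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

\bibitem[\v{S}a]{Sa} J. \v{S}aroch, \emph{Approximations and Mittag-Leffler conditions: the tools}, Israel J. Math. \textbf{226} (2018), 737--756.

\bibitem[SS]{SS} S. Schwede and B. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

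\bibitem[Sh]{Sh} S. Shelah, \emph{$\aleph_n$-free abelian group with no non-zero homomorphisms to $\mathbb Z$}, Cubo \textbf{9} (2007), 59--79.

\bibitem[\v{S}t]{St} J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, Advances in representation theory of algebras, Eur. Math. Soc., 2013, 297--367.

\bibitem[TV]{TV} B. To\"en and G. Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no. 902.

\bibitem[YD]{YD} X. Yang and N. Ding, \emph{On a question of Gillespie}, Forum Math. \textbf{27} (2015), 3205--3231.

\end{thebibliography}

\end{document}
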